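# A short proof of the moduli theorem for N-Mixed-Spin-P fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chang, Guo, Li and Li proved that stable N-Mixed-Spin-P (NMSP) fields form a separated Deligne–Mumford stack with a properly supported equivariant virtual cycle. We give a short proof. Up to finitely many choices, a field is determined by a few monomials in its sections. These monomials define a section of a projective bundle over the coarse curve. For such sections, uniqueness of limits follows from one inclusion of lattices, and existence follows from one limit of ordinary stable maps. Smooth and nodal generic fibres are treated at the same time.

## 1. Introduction

### 1.1. The theorem

We work over $\mathbb C$. A *curve* is a connected pointed prestable curve, and twisted curves are balanced. A point is *special* if it is a node or a marking. The symbol $\omega$ always denotes the **logarithmic** dualizing sheaf. On a twisted curve it is pulled back from the coarse curve.

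Fix $N\ge1$. An *NMSP field*, or simply a *field*, consists of a twisted curve $(\mathcal C,\Sigma)$, line bundles $\mathcal L,\mathcal N$ with $\mathcal L\oplus\mathcal N$ representable, and sections
$$
\varphi\in H^0(\mathcal L)^{\oplus5},\qquad \rho\in H^0(\mathcal L^{-5}\otimes\omega),\qquad \mu\in H^0(\mathcal L\otimes\mathcal N)^{\oplus N},\qquad \nu\in H^0(\mathcal N).
$$
Each of $(\varphi,\mu)$, $(\mu,\nu)$, $(\rho,\nu)$ is required to be nowhere zero. Families are defined in the same way. The sections $(\nu\varphi,\mu)$ generate $\mathcal M:=\mathcal L\otimes\mathcal N$, so stabilizers act trivially on $\mathcal M$. Hence it is equivalent to require that $\mathcal L$ and $\mathcal N$ each be representable.

The *type* $(g,\gamma,\mathbf d)$ specifies the genus $g$, the degrees $\mathbf d=(d_0,d_\infty)=(\deg\mathcal M,\deg\mathcal N)$, and a label $\gamma_i$ for each of the $\ell$ markings:

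- If $\gamma_i\in\boldsymbol\mu_5$, the marking is banded by $\langle\gamma_i\rangle$ and $\mathcal L$ has monodromy $\gamma_i$ there.
- If $\gamma_i=(1,\varphi)$ or $(1,\rho)$, the marking is untwisted and $\varphi$, respectively $\rho$, vanishes there.

The type is *narrow* if no $\gamma_i$ equals $1\in\boldsymbol\mu_5$. A field is *stable* if its automorphism group is finite.

Let $\mathcal W$ be the stack of stable fields of a fixed type. The torus $G=(\mathbb C^*)^N$ acts by scaling the $\mu_j$. Let $\mathcal W^-\subset\mathcal W$ be the reduced, closed, $G$-invariant substack of fields satisfying
$$
\rho\varphi_1=\dots=\rho\varphi_5=0,\qquad \varphi_1^5+\dots+\varphi_5^5=0. \tag{1}
$$

**Theorem** ([CGLL, Theorem 1.1]).

1. *$\mathcal W$ is a separated Deligne–Mumford stack of finite type.*
2. *$\mathcal W^-$ is proper.*
3. *For narrow types, $\mathcal W$ has a $G$-equivariant perfect obstruction theory and an invariant cosection with degeneracy locus $\mathcal W^-$. They define a cosection localized virtual cycle $[\mathcal W]^{\rm vir}\in A_*^G(\mathcal W^-)$.*

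Narrowness is also the standing assumption for the virtual cycle in [CGLL], and our obstruction theory and cosection are the same as theirs. In §5 we also deduce their polynomiality theorem [CGLL, Theorem 1.2]. Their Theorem 1.3, on irregular localization graphs, is a separate result that is neither used nor reproved here.

### 1.2. Earlier proofs and what is new

The proof in [CGLL] adapts the case $N=1$, due to Chang, Li, Li and Liu [CLLL, §§3–4]. It distinguishes cases according to which sections vanish on the generic fibre. In the main case it repeatedly modifies the family, keeping track of "baskets" of divisors. Nodal generic fibres are then handled by gluing. Separatedness is a further argument, and boundedness is obtained from the torus-fixed loci.

Chang, Guo, Li, Li and Zhou later developed $\Omega$-stability for Landau–Ginzburg quasimaps to general GIT quotients. Their general theorems [CGLLZ, Theorems 2.4 and 2.5], with a comparison of stability conditions in their appendix, give parts 1 and 2 for $N=1$. They note that general $N$ is parallel. In particular they obtain finite type, where [CGLL] states only local finite type. The monomials (3) below are powers of those they use, and our ampleness criterion is their criterion with parameter $4/15$.

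The contribution of this paper is the proof. Its new steps are the following.

- We reduce the whole problem to sections of $\mathbb P(\mathcal O^{m}\oplus\omega^{m'})$ over ordinary curves. The twisted curve and both line bundles are recovered in one step (Lemma 5).
- Separatedness follows because a natural polarization is monotone in $\omega$ (Proposition 2).
- Limits come from a single stable map limit with auxiliary markings. Two explicit formulas then remove these markings without changing the curve (Proposition 3).

The proof needs no quasimap theory, no iterated blow-ups, no gluing and no analysis of fixed loci. It uses no result of [CGLL], [CLLL] or [CGLLZ].

Several ideas are borrowed. Auxiliary markings are used to control $\omega$ in the logarithmic gauged linear sigma model [CJRS, CJR]. Extracting roots by twisted stable maps goes back to [AJ]. Comparing section rings is the classical way to prove uniqueness of log canonical models. The cosection argument follows [CL, CLL].

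### 1.3. Standard tools

Besides the valuative criteria [DM, §4], we use the following general results.

**(T1) Stable curves** [DM, Kn, BM]. The stack $\overline M_{g,n}$ is proper. A family of curves with $2g-2+n>0$ has a stabilization $p:C\to C'$, compatible with base change. It successively contracts the rational components with fewer than three special points and is an isomorphism elsewhere. If no fibre has a rational component with just one special point, then $p^*\omega_{C'}=\omega_C$.

**(T2) Stable maps** [AV, Theorem 1.4.1 and §8.1]. Let $S$ be a noetherian $\mathbb C$-scheme. Let $Z\to S$ be a proper Deligne–Mumford stack with projective coarse space $\overline Z$. The stack $\overline M_{g,n}(\overline Z,d)$ of stable maps is proper over $S$. The stack $\mathcal K_{g,n}(Z,d)$ of balanced twisted stable maps is Deligne–Mumford, and it is proper and quasi-finite over $\overline M_{g,n}(\overline Z,d)$.

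**(T3) Sections** [Ol; CL, §2; CLL]. Twisted curves of genus $g$ with $\ell$ markings and two line bundles form a smooth algebraic stack $\mathcal D$ of dimension $5g-5+\ell$. Fixing the dual graph, the stabilizer orders and the multidegrees gives a bounded family. Let $\mathcal V$ be a vector bundle on the universal curve $\pi:\mathcal C\to\mathcal D$. Its sections form a stack that is affine and of finite type over $\mathcal D$, with relative perfect obstruction theory $(R\pi_*\mathcal V)^\vee$.

**(T4) Cosections** [KL, Theorem 1.1; CKL, §3]. A perfect obstruction theory on a Deligne–Mumford stack, together with a homomorphism $\sigma:\mathcal Ob\to\mathcal O$, defines a virtual cycle on the zero locus of $\sigma$. Torus-equivariant data give an equivariant cycle.

## 2. Sections of a projective bundle

All curves in this section are untwisted. Fix $m,m'\ge1$. For a curve $C$, let $\mathbb P_C\to C$ be the bundle of lines in $\mathcal O^{\oplus m}\oplus\omega^{\oplus m'}$. A section $s=[u:w]$ is given by a line bundle $A$ and *coordinates*
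$$
u_1,\dots,u_m\in H^0(A),\qquad w_1,\dots,w_{m'}\in H^0(B),\qquad B:=A\otimes\omega,
$$
with no common zero. Thus
$$
B=\sum_i u_i\,\omega+\sum_j w_j\,\mathcal O. \tag{2}
$$
Put $H=\omega\otimes B^{3}$. We will use the following condition on geometric fibres.

**(Z)** *If some $u_i$ vanishes at a nonspecial point, it vanishes there to order at least $3$* (possibly to infinite order).

### 2.1. Stability

Let $E$ be an irreducible component of a geometric fibre. Put $k=\deg\omega|_E\ge-2$ and $b=\deg B|_E$. Call $E$ *unstable* if $k\le0$ and $b\le0$.

Some coordinate is not identically zero on $E$, so $b\ge\min(0,k)$. It follows that $k+3b>0$ whenever $k>0$ or $b>0$. Hence **$H$ is ample if and only if no component is unstable.**

**Lemma 1.** *Let $(C,s)$ be defined over an algebraically closed field and satisfy (Z).*

*(a) On each unstable component, some coordinate is nowhere zero.*

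*(b) $\operatorname{Aut}(C,s)$ is finite if and only if $H$ is ample.*

*Proof.* The Lie algebra of $\operatorname{Aut}(C)$ is $\bigoplus_EH^0(\widetilde E,\omega^{-1})$, where $\widetilde E$ is the normalization of $E$. We are in characteristic zero. So $\operatorname{Aut}(C,s)$ is infinite exactly when, for some $E$, a nonzero vector field $v\in H^0(\widetilde E,\omega^{-1})$ preserves $s$. This means that its Lie derivative kills the ratios of the coordinates.

Let $E$ be unstable. If $k=0$, then $\omega^{-1}$ is trivial on $\widetilde E$, and we let $v$ be a generator. If $k<0$, then $E=\mathbb P^1$ has no special point except possibly $z=\infty$, and we let $v=\partial_z$.

- Suppose some $w_j\not\equiv0$ on $E$. Since $b\le0$, it is nowhere zero. The ratios $w_l/w_j$ are then constant, and each $u_i/w_j$ is a global section of $\omega^{-1}|_E$. This section is a constant multiple of $v$. That is clear if $k=0$. If $k<0$, a nonzero section has at most two zeros, so by (Z) it has none on $\mathbb A^1$.
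- Suppose $w\equiv0$ on $E$. Then the $u_i$ have no common zero, and $\deg A|_E=b-k\le-k\le2$. If $k=0$, any $u_i\not\equiv0$ is nowhere zero. If $k<0$, any $u_i$ with $u_i(\infty)\ne0$ is nowhere zero by (Z). So all ratios are constant.

In both cases some coordinate is nowhere zero and $v$ preserves $s$. This proves (a) and one direction of (b).

Conversely, suppose $v\ne0$ preserves $s$ on $\widetilde E$. Then $k\le0$, and all defined ratios $u_l/u_i$ and $w_l/w_j$ are constant. If $w\equiv0$, then $\deg A|_E=0$, so $b=k\le0$.

If $w_j\not\equiv0$, write $u_i/w_j=f_iv$ with $f_i$ a rational function. From $0=[v,f_iv]=v(f_i)v$ we see that $f_i$ is constant. A zero of $w_j$ would thus be a zero of every coordinate. So $w_j$ has no zero, and $b=0$. In either case $E$ is unstable. ∎

### 2.2. Uniqueness of limits

From now on $R=\Bbbk[[t]]$, with $\Bbbk\supset\mathbb C$ algebraically closed, and $K$ is its fraction field. *Base change* means a finite extension of $K$.

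Fix a curve $C_K$ and a section $s_K$ of $\mathbb P_{C_K}$. A *model* is a curve $C$ over $R$ with generic fibre $C_K$. It is *good* if $s_K$ extends to a section of $\mathbb P_C$. Such an extension is unique.

A model is projective over $R$ and Cohen–Macaulay of dimension two. So sections of line bundles extend across finite sets of closed points. We call this *Hartogs extension*. It holds also when $C_K$ is nodal.

**Proposition 2.** *If $C_1,C_2$ are good models on which $H$ is ample, the identity of $C_K$ extends to an isomorphism $C_1\cong C_2$.*

*Proof.* Let $O$ be the local ring of $C_2$ at a generic point of its special fibre. It is a discrete valuation ring with uniformizer $t$. Since $C_1$ is proper, the map $\operatorname{Spec}\operatorname{Frac}(O)\to C_K$ extends to $f:\operatorname{Spec}O\to C_1$. We compare the line bundles of the two models as $O$-lattices in their common fibres over $\operatorname{Frac}(O)$.

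First, $f^*\omega_1\subset\omega_2$. Indeed, étale locally on $C_1$, a generator of $\omega_1$ is given on the relevant branch by $dz$ or $dz/z$, with $z$ a regular function that is nonzero on that branch. After the corresponding étale extension of $O$, write $f^*z=t^ae$ with $a\ge0$ and $e$ a unit. The generator pulls back to $t^a\,de$ or $de/e$. Both lie in $\Omega_{O/R}$, the stalk of $\omega_2$.

By (2) we get $f^*B_1\subset B_2$, and hence $f^*H_1^n\subset H_2^n$ for all $n\ge0$.

So a global section of $H_1^n$, viewed as a section of $H_2^n$ over $C_K$, is regular at every generic point of the special fibre of $C_2$. By Hartogs extension it is regular on $C_2$. By symmetry,
$$
\bigoplus_{n\ge0}H^0(C_1,H_1^n)=\bigoplus_{n\ge0}H^0(C_2,H_2^n)
$$
inside the section ring of $C_K$. Taking Proj gives the isomorphism. It respects the markings because it does so over $K$. ∎

### 2.3. Existence of limits

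**Proposition 3.** *If $s_K$ satisfies (Z), a good model exists after base change.*

*Proof.* **Step 1: add markings.** After base change, choose a finite set $\Delta$ of nonspecial $K$-points containing every nonspecial isolated zero of every coordinate. Enlarge it so that $C_K$, with $\Delta$ as additional markings, is a stable curve. Write $\omega^+=\omega(\Delta)$, and let $\mathbb P^+$ be the projective bundle formed with $\omega^+$.

The bundles $\mathbb P$ and $\mathbb P^+$ agree away from $\Delta$, and $\Delta$ consists of smooth points. So $s_K$ determines a section $s_K^+$ of $\mathbb P^+_{C_K}$. Until the end of Step 2, points of $\Delta$ count as special. Then all isolated zeros of the coordinates of $s_K^+$ are special.

**Step 2: take a stable map limit.** After base change, let $C'$ be the stable model of the curve with the additional markings. By (T2), after another base change, $s_K^+$ extends to a stable map
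$$
f:C\longrightarrow\mathbb P^+_{C'}.
$$
The induced map $p:C\to C'$ is the identity over $K$. By uniqueness of stable models, it is the stabilization of $C$.

We claim that the special fibre of $C$ has no rational component $E$ with just one special point. Such an $E$ is contracted by $p$, so $f$ maps it nonconstantly to a fibre of $\mathbb P^+_{C'}$. Trivialize $\omega^+_{C'}$ near $p(E)$. Near $E$, the map $f$ is then given by homogeneous coordinates. On the generic fibre they agree, up to units, with those of $s_K^+$.

Choose a coordinate $x$ that is nonzero at the special point of $E$. Since $f|_E$ has positive degree, $x$ vanishes at some nonspecial point $y\in E$. The surface $C$ is regular at $y$, and $x$ does not vanish identically on $E$. Therefore the divisor of $x$ has a horizontal component through $y$.

The generic point of this component is an isolated zero of a coordinate of $s_K^+$, so it is special. But special points specialize to special points, and $y$ is not special. This contradiction proves the claim.

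By (T1), $\omega_C^+=p^*\omega_{C'}^+$. Hence $f$ defines a section $s^+$ of $\mathbb P_C^+$ extending $s_K^+$.

**Step 3: forget the added markings.** We show that $C$, with only the original markings, is good. Away from the added markings, $s^+$ already extends $s_K$.

Let $D$ be an added marking, with generic point $D_K$ and closed point $D_0$. Let $z$ be an equation of $D$ near $D_0$. Use the frames $dz$ of $\omega$ and $dz/z$ of $\omega^+$. In these frames,
$$
s_K=[u:w]\quad\text{corresponds to}\quad s_K^+=[u:zw].
$$
Near $D_0$ write $s^+=[u^+:w^+]$, with regular functions having no common zero. There are two cases.

- Suppose $u(D_K)\ne0$. Then $w^+$ vanishes at $D_K$, hence along $D$. So $z$ divides $w^+$, and $u^+(D_0)\ne0$. The formula $[u^+:w^+/z]$ extends $s_K$ across $D_0$.
- Suppose $u(D_K)=0$. Then $w(D_K)\ne0$, and $z^2$ divides $u$ at $D_K$ by (Z). From $s_K^+=[u/z:w]$ we see that $u^+$ vanishes at $D_K$, hence along $D$. So $w^+(D_0)\ne0$. The formula $[zu^+:w^+]$ extends $s_K$ across $D_0$. ∎

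**Lemma 4.** *Let $C$ be a good model whose special fibre satisfies (Z). Suppose $H$ is ample on $C_K$ but not on the special fibre. Then there is a good model with fewer components in its special fibre.*

*Proof.* Let $E$ be an unstable component. It is not the whole special fibre, since $H$ has positive total degree. So $E$ is a smooth rational curve with one or two special points.

For each other component, add three sections through distinct nonspecial points of that component. Every geometric component of $C_K$ has positive $H$-degree, so its specialization contains a component other than $E$. It therefore receives at least three new markings.

Stabilize, and then forget the new markings. We obtain a model $C'$ and a morphism $C\to C'$ that contracts $E$ to a point $y$ and is an isomorphism elsewhere.

By Lemma 1(a), some coordinate $x$ is nowhere zero on $E$, hence on the preimage of a neighbourhood $U$ of $y$. The ratios of the other coordinates to $x$ are sections of $\mathcal O$ or $\omega_{C'}^{\pm1}$ on $U\setminus\{y\}$. By Hartogs extension they are regular on $U$. They extend the section across $y$, so $C'$ is good. ∎

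## 3. From fields to sections

Given a field, put $A=\mathcal L^5\otimes\mathcal N^{10}$ and form the monomials
$$
u=\bigl((\varphi_i^5\nu^{10})_i,\ (\mu_j^5\nu^5)_j\bigr),\qquad w=(\mu_j^{10}\rho)_j. \tag{3}
$$
They are sections of $A$ and of $A\otimes\omega$, respectively. The three nonvanishing conditions in the definition of a field say exactly that $(u,w)$ is nowhere zero. Also put $\eta=(\rho\varphi_i^5)_i\in H^0(\omega)^{\oplus5}$.

Let $C$ be the coarse curve, take $m=5+N$ and $m'=N$, and set
$$
Q_C=\mathbb P_C\times_C\operatorname{Tot}(\omega^{\oplus5}).
$$
The morphism $([u:w],\eta):\mathcal C\to Q_C$ factors through the coarse space $C$. We call the resulting section $(s,\eta)$ of $Q_C$ the *shadow* of the field.

Each $u_i$ is a fifth power, and $\mathcal C\to C$ is an isomorphism at nonspecial points. Therefore **every shadow satisfies (Z)**. Equations (1) imply $\eta=0$.

**Lemma 5.** *Let $S$ be $\operatorname{Spec}\Bbbk$ or $\operatorname{Spec}R$. Let $C$ be a curve over $S$ and $(s,\eta)$ a section of $Q_C$. The fields with coarse curve $C$ and shadow $(s,\eta)$ form a Deligne–Mumford stack that is proper and quasi-finite over $S$. The stabilizers of their twisted curves have order $1$ or $5$.*

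*Proof.* Let $X_C$ be the stack over $C$ whose objects over $T\to C$ are tuples $(\mathcal L,\mathcal N,\varphi,\rho,\mu,\nu)$ on $T$ with $(u,w)$ nowhere zero. Here $\omega$ is pulled back from $C$. Where $\omega$ is trivialized, $X_C$ is the product of the base with
$$
\bigl[\{(\varphi,\rho,\mu,\nu)\in\mathbb A^{N+7}:(u,w)\ne0\}\big/\mathbb G_m^2\bigr].
$$
A field with coarse curve $C$ is the same as a representable morphism $\mathcal C\to X_C$ over $C$.

The monomials define a morphism $X_C\to Q_C$. Over each standard affine chart of $\mathbb P_C$, we use $\mathbb G_m^2$ to set two variables equal to $1$. A power of each remaining variable is then a coordinate on the corresponding chart of $Q_C$:

| Chart | Normalization | Residual group | Coordinates on $Q_C$ include |
|---|---|---|---|
| $\varphi_i\nu\ne0$ | $\varphi_i=\nu=1$ | trivial | $\varphi_l^5,\ \mu_l^5,\ \rho=\eta_i$ |
| $\mu_j\nu\ne0$ | $\mu_j=\nu=1$ | trivial | $\varphi_l^5,\ \mu_l^5,\ \rho=w_j$ |
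| $\mu_j\rho\ne0$ | $\mu_j=\rho=1$ | $\boldsymbol\mu_5$ | $\varphi_l^5=\eta_l,\ \mu_l^{10},\ \nu^5$ |

So over each chart, $X_C$ is the quotient of a scheme finite over that chart by a group of order $1$ or $5$. This proves the assertion on stabilizers.

Let $Z\subset X_C$ be the inverse image of the section $(s,\eta)$. By the table, $Z$ is a Deligne–Mumford stack proper over $C$, and its coarse space $\overline Z$ is finite over $C$. In particular $\overline Z$ is projective over $S$. Choose an ample line bundle on $C$, of fibre degree $d$, and pull it back to $\overline Z$. The stack in the lemma is the fibre of
$$
\mathcal K_{g,\ell}(Z,d)\longrightarrow\overline M_{g,\ell}(\overline Z,d)\longrightarrow\overline M_{g,\ell}(C,d)
$$
over the $S$-point $\mathrm{id}_C$.

By (T2), both arrows are proper and the first is quasi-finite. A geometric fibre of the second over $\mathrm{id}_C$ consists of sections of a finite morphism onto a reduced curve. There are finitely many, since a section is determined by its values at the generic points. ∎

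**Corollary 6.** *A field over $\Bbbk$ is stable if and only if $H$ is ample.*

*Proof.* Let $\xi$ have shadow $(s,\eta)$. By Lemma 5, only finitely many fields have this shadow, and each has finitely many automorphisms over $\mathrm{id}_C$. So the map $\operatorname{Aut}(\xi)\to\operatorname{Aut}(C,s,\eta)$ has finite kernel, and its image has finite index.

Every $v\in H^0(\widetilde E,\omega^{-1})$ preserves $\eta$. Indeed, the Lie derivative of $\eta_i$ is $d\langle v,\eta_i\rangle$, and $\langle v,\eta_i\rangle$ is a regular function on $\widetilde E$, hence constant. Thus $\operatorname{Aut}(C,s,\eta)$ and $\operatorname{Aut}(C,s)$ have the same Lie algebra. Now apply Lemma 1(b). ∎

## 4. Proof of the theorem

Let $\Sigma_\rho$ be the union of the $(1,\rho)$-markings. Let $\Sigma'$ be the union of the $(1,\varphi)$-markings and the markings with nontrivial stabilizer. Restrict $\mathcal D$ to the open substack where the bundles are representable and have the prescribed degrees and monodromies. On its universal curve put
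$$
\mathcal V=\mathcal L(-\Sigma')^{\oplus5}\ \oplus\ (\mathcal L^{-5}\otimes\omega)(-\Sigma_\rho)\ \oplus\ \mathcal M^{\oplus N}\ \oplus\ \mathcal N .
$$
At a marking $\Sigma_i$ with nontrivial stabilizer, $\mathcal L$ has nontrivial monodromy, so $R\pi_*(\mathcal L|_{\Sigma_i})=0$. Including these markings in $\Sigma'$ therefore does not change $R\pi_*\mathcal V$.

**Deligne–Mumford.** The nonvanishing conditions are open, and so is stability by Corollary 6. Thus $\mathcal W$ is open in the stack of sections of $\mathcal V$. By (T3) it is algebraic and of finite type over $\mathcal D$. Its automorphism groups are finite and we are in characteristic zero, so it is Deligne–Mumford.

**Finite type.** The ample bundle $H$ on the coarse curve pulls back to $\omega^4\otimes(\mathcal M\otimes\mathcal N)^{15}$. Its total degree is
$$
h=4(2g-2+\ell)+15(d_0+d_\infty).
$$
So the curve has at most $h$ components, and only finitely many dual graphs occur. The stabilizers have order $1$ or $5$.

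On each component $E$ we have $0\le\deg\mathcal M|_E\le d_0$, because $\mathcal M$ is globally generated. We also have $1\le\deg H|_E\le h$, which then bounds $\deg\mathcal N|_E$. These degrees lie in $\frac15\mathbb Z$, so only finitely many multidegrees occur. By (T3), $\mathcal W$ is of finite type.

**Separatedness.** Let $\xi_1,\xi_2\in\mathcal W(R)$, with an isomorphism over $K$. Their coarse curves are good models of the same pair $(C_K,s_K)$, and $H$ is ample on both. Proposition 2 identifies the two curves. The shadows agree over $K$, hence over $R$.

So $\xi_1$ and $\xi_2$ are $R$-points of the same stack in Lemma 5. That stack is separated, so the given isomorphism extends uniquely. This proves part 1.

**Properness of $\mathcal W^-$.** Let $\xi_K\in\mathcal W^-(K)$. Its shadow is $(s_K,0)$, and $s_K$ satisfies (Z). By Proposition 3, good models exist after base change. Among all good models over all finite extensions of $K$, choose one, $(C,s)$, whose special fibre has the fewest components.

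Apply Lemma 5 to the section $(s,0)$. After base change, which does not alter the special fibre, $\xi_K$ extends to a field $\xi$ over $R$ with shadow $(s,0)$. Degrees and monodromies are locally constant. The vanishing conditions at the markings and equations (1) persist by flatness.

The special fibre of $(C,s)$ now comes from a field, so it satisfies (Z). By Lemma 4 and minimality, $H$ is ample on it. By Corollary 6, $\xi$ is stable. Thus $\xi\in\mathcal W^-(R)$, which proves part 2.

**The virtual cycle.** By (T3), $\mathcal W$ has the perfect obstruction theory $(R\pi_*\mathcal V)^\vee$ relative to the smooth stack $\mathcal D$. The induced absolute theory has obstruction sheaf
$$
\mathcal Ob=\operatorname{coker}\bigl(T_{\mathcal D}|_{\mathcal W}\to R^1\pi_*\mathcal V\bigr).
$$
The arrow sends a first-order deformation of $(\mathcal C,\Sigma,\mathcal L,\mathcal N)$ to the obstruction to extending the section $x=(\varphi,\rho,\mu,\nu)$.

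Assume the type is narrow, so that $\Sigma=\Sigma'+\Sigma_\rho$. Let $\kappa=\omega(-\Sigma)$ be the ordinary dualizing sheaf. The polynomial $F=\rho\sum\varphi_i^5$ defines a morphism $\operatorname{Tot}\mathcal V\to\operatorname{Tot}\kappa$. Its fibrewise derivative at $x$ is
$$
dF_x:\mathcal V\to\kappa,\qquad(\dot\varphi,\dot\rho,\dot\mu,\dot\nu)\longmapsto5\rho\sum\varphi_i^4\dot\varphi_i+\dot\rho\sum\varphi_i^5 .
$$
It induces $\sigma:R^1\pi_*\mathcal V\to R^1\pi_*\kappa=\mathcal O_{\mathcal W}$.

We check that $\sigma$ factors through $\mathcal Ob$. Over an affine étale chart of $\mathcal W$, take a first-order deformation of $(\mathcal C,\Sigma,\mathcal L,\mathcal N)$ and étale local extensions $x_\alpha$ of $x$. The obstruction is represented by the Čech cocycle $x_\alpha-x_\beta$, and
$$
dF_x(x_\alpha-x_\beta)=F(x_\alpha)-F(x_\beta).
$$
The right side represents the obstruction to extending the global section $F(x)$ of $\kappa$. That obstruction vanishes, because $\pi_*\kappa$ is locally free and commutes with base change.

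By Serre duality, $\sigma$ vanishes at a point of $\mathcal W$ exactly when $dF_x=0$ on the corresponding curve. The curve is reduced, so this is equivalent to (1). Hence the degeneracy locus is $\mathcal W^-$.

Finally, $G$ acts linearly on $\mathcal V$ and preserves $F$, so all these data are equivariant. Now (T4) gives $[\mathcal W]^{\rm vir}\in A_*^G(\mathcal W^-)$. This proves part 3. ∎

## 5. Polynomiality

Take $\gamma=(1,\rho)^n$, fix $g$ and $d_\infty$, and write $\mathcal W_d$ for the moduli stack with $d_0=d$. At each marking $\rho=0$, so $\nu\ne0$. Thus $[\varphi:\mu/\nu]$ defines evaluation maps $\mathrm{ev}_i:\mathcal W_d\to\mathbb P^{4+N}$.

Let $\tau_i\in H_G^*(\mathbb P^{4+N};\mathbb Q)$ be homogeneous, with $\deg$ denoting complex degree. Let $\bar\psi_i$ be the ancestor classes. Put
$$
c_d=(-1)^{d+1-g}\int_{[\mathcal W_d]^{\rm vir}}\prod_{i=1}^n\mathrm{ev}_i^*(\tau_i)\,\bar\psi_i^{k_i},\qquad
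\epsilon=\frac1N\Bigl(\sum_{i=1}^n(\deg\tau_i+k_i-1)-d_\infty\Bigr).
$$
Let $t_1,\dots,t_N$ be the equivariant parameters and $\zeta_N=e^{2\pi i/N}$.

**Corollary 7** ([CGLL, Theorem 1.2]). *After the substitution $t_\alpha=-\zeta_N^\alpha t$, the series $t^{-N(g-1+\epsilon)}\sum_{d\ge0}c_dq^d$ is a polynomial in $q/t^N$ of degree at most $g-1+\epsilon$.*

*Proof.* Put $e=\deg\mathcal L$. By Riemann–Roch, the virtual dimension $\dim\mathcal D+\chi(\mathcal V)$ equals
$$
(5g-5+n)+5(e+1-g)+(g-1-5e)+N(d+1-g)+(d_\infty+1-g),
$$
which is $N(d+1-g)+d_\infty+n$. Since $\mathcal W_d^-$ is proper, $c_d$ is a homogeneous polynomial in $\mathbb Q[t_1,\dots,t_N]$ of degree $N(g-1+\epsilon-d)$. It vanishes when this number is negative. Otherwise it specializes to a constant multiple of $t^{N(g-1+\epsilon-d)}$. ∎

As in the proof in [CGLL], the coefficients lie in $\mathbb Q(\zeta_N)$. They lie in $\mathbb Q$ when the $\tau_i$ are invariant under permutations of the $\mu_j$, since $c_d$ is then symmetric in the $t_\alpha$.
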